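# A short proof of the kTULA entropy bound, with the sharp order λ²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lytras, Sabanis and Zhang proved that the tamed Langevin algorithm kTULA has Kullback–Leibler bias $O(\lambda^{2-\bar\epsilon})$, uniformly in time, under a log-Sobolev inequality and polynomial smoothness. We give a short, self-contained proof. Tweedie's formula shows that the leading discretisation error is a small multiple of the entropy dissipation, so it can be absorbed. We never differentiate the tamed drift, and we need no estimate of the Fisher information of the iterates. The proof gives the optimal order $\lambda^2$, with the same contraction rate, a smaller constant and weaker hypotheses.

## 1. Setting and result

Let $u\in C^2(\mathbb R^d)$, $h=\nabla u$, $H=\nabla^2u$ and $\beta>0$. Let $\pi\propto e^{-\beta u}$ be the target density. We write $\|\cdot\|$ for the operator norm and $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$.

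Fix $\epsilon_h\in(0,\frac12]$. The algorithm kTULA of [1], with step size $\lambda$, is

$$\theta_{n+1}=\theta_n-\lambda g(\theta_n)+\sqrt{2\lambda/\beta}\;\xi_{n+1},\qquad g(x)=ax+\frac{h(x)-ax}{(1+\lambda|x|^{(l+1)/\epsilon_h})^{\epsilon_h}},$$

where the $\xi_n$ are independent standard Gaussian vectors. Let $\pi_n$ be the law of $\theta_n$. We assume the following, for an integer $l\ge1$ and positive constants $L,K_H,K_h,a,b,C_{\rm LS}$.

* **(A1)** $\theta_0$ is independent of $(\xi_n)$ and has finite moments of all orders.
* **(A2)** For all $x,y$,
$$\|H(x)-H(y)\|\le L(1+|x|+|y|)^{l-1}|x-y|,$$
$$\|H(x)\|\le K_H(1+|x|^l),\qquad |h(x)|\le K_h(1+|x|^{l+1}).$$
* **(A3)** $\langle h(x),x\rangle\ge a|x|^2-b$ for all $x$.
* **(A4)** For every smooth positive probability density $\rho$,
$$2C_{\rm LS}\,\mathrm{KL}(\rho\|\pi)\le\beta^{-1}\int|\nabla\log(\rho/\pi)|^2\rho .$$

The log-Sobolev inequality (A4) is normalised as in the proof in [1]. That paper also assumes that $u\in C^3$, and that $\pi_0$ has an exponentially decaying density whose log-gradient and log-Hessian grow polynomially. Its assumptions therefore imply ours.

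### Previous results

Put $L_0=2a+4K_H+(l+1)(2K_h+a)$ and $\lambda_{\max}=\min\{1,\frac1{8a},(6L_0)^{-1/(1-\epsilon_h)}\}$. The main theorem of [1] (Theorem 2.4) states that, for all $\epsilon>0$, $0<\lambda\le\lambda_{\max}$ and $n\ge0$,

$$\mathrm{KL}(\pi_n\|\pi)\le e^{-C_0\lambda n}\,\mathrm{KL}(\pi_0\|\pi)+C_1\lambda^{\gamma},\qquad \gamma=2-\epsilon_h-\epsilon(1-\epsilon_h/2). \tag{1}$$

Here $C_0=\frac32C_{\rm LS}$ and $C_1$ is explicit. This improved on the order $\lambda$ obtained for a related scheme in [2].

The proof in [1] extends the method of Mou, Flammarion, Wainwright and Bartlett [3]. It uses:

* Lipschitz estimates for $g$ and $\nabla g$;
* pointwise bounds on the density, its log-gradient and its log-Hessian;
* a recursion for the Fisher information of $\pi_n$, obtained from a change of variables and the convolution inequality for Fisher information;
* a Hölder interpolation between the Fisher information bound and the pointwise bound.

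The last two steps cause the losses $\epsilon_h$ and $\epsilon$ in the exponent.

Lytras and Ntousis [4] later analysed kTULA with taming exponent $1/2$ by extending the shifted-composition framework of Altschuler and Chewi [5]. Their error term is $C(n\lambda\vee\log n)\lambda^2$, which is not uniform in $n$. They also need a one-sided Lipschitz condition and a finite initial Rényi divergence, so their result does not imply (1).

For globally Lipschitz drifts, the order $\lambda^2$ is proved in [3] and [6], again through Fisher information estimates for the iterates. A nearly sharp bound for a different tamed scheme appears in [7].

### What is new

Define

$$q=(l+1)(1+1/\epsilon_h),\qquad G=a+K_h,\qquad c=2b+8K_h^2,\qquad s^2=\frac{2(d+2q-2)}{\beta},$$

$$m^2=\max\Big\{\|\theta_0\|_{2q}^2,\ \frac{c+s^2}{a}\Big\},\qquad M=1+3m,$$

$$D=G(1+LG+3K_H)M^q+Ls^2M^{l-1}+16K_H^2\,sM^{2l}.$$

Note that $q\ge3l+3\ge6$.

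**Theorem 1.** *Assume (A1)–(A4) and $0<\lambda\le\min\{1,\frac1{2a}\}$. Then for all $n\ge0$,*

$$\mathrm{KL}(\pi_n\|\pi)\le e^{-C_0\lambda n}\,\mathrm{KL}(\pi_0\|\pi)+C_*\lambda^2,\qquad C_0=\tfrac32C_{\rm LS},\quad C_*=\frac{2\beta D^2}{C_0}.$$

This range of step sizes contains $(0,\lambda_{\max}]$, and $\lambda^2\le\lambda^\gamma$. Hence Theorem 1 implies (1). Section 4 checks that $C_*\le C_1$, so (1) follows even with the constants printed in [1].

The idea is as follows. At time $t$ within a step, the leading error is the Hessian applied to the noise. Given the current position, the mean of the noise is $-2t/\beta$ times the score (log-gradient) of the *current* law. This is the score that appears in the entropy dissipation. The error can therefore be absorbed into the dissipation wherever $t\|H\|$ is small. To handle large $\|H\|$, we tame the Hessian, in the proof only. The argument of [1, 3] instead produces the score of the *previous* iterate, which must then be estimated separately.

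**Credit.** The interpolation and the entropy identity (7) are those of Vempala and Wibisono [8]. Expanding the drift about the current point, and turning a conditional mean into a score, are ideas from [3]. Identity (6) is Tweedie's formula [9]; a Gaussian score identity is also used for the Euler interpolation in [10, Appendix C.3]. Error terms are absorbed into the dissipation in the first-order analyses [11, 12]. To my knowledge, the second-order absorption with a tamed Hessian in Section 3 is new.

The proof uses no result from these papers. Beyond calculus and elementary inequalities, it uses only the fact that relative entropy does not increase on passing to a marginal.

## 2. Preliminaries

Write $g(x)=\tau h(x)+(1-\tau)ax$, where $\tau=(1+\lambda|x|^{(l+1)/\epsilon_h})^{-\epsilon_h}\in(0,1]$. We have

$$1-\tau\le\lambda|x|^{(l+1)/\epsilon_h},\qquad \tau|x|^{l+1}\le\lambda^{-\epsilon_h}\le\lambda^{-1/2}.$$

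Hence (A2) and (A3) give

$$|h(x)|,\ |g(x)|\le G(1+|x|)^{l+1},\qquad |h(x)-g(x)|\le\lambda G(1+|x|)^q, \tag{2}$$

$$\langle g(x),x\rangle\ge a|x|^2-b,\qquad |g(x)|\le a|x|+2K_h\lambda^{-1/2}. \tag{3}$$

In particular, every $\theta_n$ has finite moments of all orders.

Fix $n$ and interpolate one step. For $0\le t\le\lambda$, put

$$X_0=\theta_n,\qquad Y_t=X_0-tg(X_0),\qquad Z_t=\sqrt{2t/\beta}\;\xi_{n+1},\qquad X_t=Y_t+Z_t .$$

Then $X_\lambda=\theta_{n+1}$, and $Z_t$ is independent of $X_0$. For $t>0$, the density $\varphi_t(z)\propto e^{-\beta|z|^2/(4t)}$ of $Z_t$ solves $\partial_t\varphi_t=\beta^{-1}\Delta\varphi_t$.

**Lemma 2 (moments).** *For every $n$ and $0\le t\le\lambda$, we have $\|Z_t\|_{2q}\le s\sqrt t$ and $\|X_t\|_{2q}\le m$.*

*Proof.* Let $Y$ be independent of $\xi_{n+1}$ with all moments finite, and put $F(r)=\mathbb E|Y+Z_r|^{2q}$. Since $\beta^{-1}\Delta|x|^{2q}=qs^2|x|^{2q-2}$, the heat equation and Jensen's inequality give

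$$F'(r)=qs^2\,\mathbb E|Y+Z_r|^{2q-2}\le qs^2F(r)^{1-1/q}\qquad(r>0).$$

Thus $(F^{1/q})'\le s^2$, so

$$\|Y+Z_t\|_{2q}^2\le\|Y\|_{2q}^2+s^2t. \tag{4}$$

Taking $Y=0$ proves the first claim. Next, by (3) and $t\le\lambda\le\frac1{2a}$,

$$|Y_t|^2\le|X_0|^2-2t(a|X_0|^2-b)+t^2\big(2a^2|X_0|^2+8K_h^2/\lambda\big)\le(1-at)|X_0|^2+ct .$$

Take $L^q$ norms and apply (4) with $Y=Y_t$. Since $c+s^2\le am^2$,

$$\|X_t\|_{2q}^2\le(1-at)\|X_0\|_{2q}^2+at\,m^2. \tag{5}$$

As $\|\theta_0\|_{2q}\le m$, the second claim follows by induction on $n$. ∎

Let $\rho_t$ be the law of $X_t$. For $t>0$ it has the smooth positive density $\rho_t(x)=\mathbb E\,\varphi_t(x-Y_t)$. Put $k(t)=\mathrm{KL}(\rho_t\|\pi)$ and, for $t>0$,

$$f_t=\log(\rho_t/\pi),\qquad W_t=\beta^{-1}\nabla f_t(X_t)=\beta^{-1}\nabla\log\rho_t(X_t)+h(X_t).$$

**Lemma 3 (entropy along one step).** *For $0<t\le\lambda$, we have $W_t\in L^2$ and*

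$$\mathbb E[\,Z_t-2t\,h(X_t)\mid X_t\,]=-2t\,W_t, \tag{6}$$

$$\beta^{-1}k'(t)=-\|W_t\|_2^2+\mathbb E\langle W_t,\ h(X_t)-g(X_0)\rangle. \tag{7}$$

*Moreover, $\limsup_{t\downarrow0}k(t)\le k(0)$.*

*Proof.* Differentiating the Gaussian kernel gives

$$\nabla\rho_t(x)=-\frac{\beta}{2t}\,\mathbb E[(x-Y_t)\varphi_t(x-Y_t)]=-\frac{\beta}{2t}\,\rho_t(x)\,\mathbb E[Z_t\mid X_t=x].$$

This is (6), and it shows that $W_t\in L^2$.

Differentiating in $t$ gives $\partial_t\rho_t=\operatorname{div}J_t$, where

$$J_t(x)=\beta^{-1}\nabla\rho_t(x)+\mathbb E[g(X_0)\varphi_t(x-Y_t)].$$

Thus $(J_t/\rho_t)(X_t)=W_t-h(X_t)+\mathbb E[g(X_0)\mid X_t]$, which lies in $L^2$. We obtain (7) from

$$k'(t)=\int(1+f_t)\operatorname{div}J_t=-\int\langle\nabla f_t,J_t\rangle=-\beta\,\mathbb E\langle W_t,\ W_t-h(X_t)+g(X_0)\rangle .$$

To justify the first two equalities, note the following, locally uniformly in $t>0$.

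* The functions $\rho_t$, $J_t$ and $\operatorname{div}J_t$ decay faster than any power of $|x|$. Indeed, each is the expectation of $\varphi_t(x-Y_t)$ times a polynomial in $x-Y_t$ and $g(X_0)$. We have $1+|x|\le(1+|x-Y_t|)(1+|Y_t|)$, and $Y_t$ and $g(X_0)$ have all moments.
* The function $f_t$ grows at most polynomially. Indeed, $u$ does, $\rho_t$ is bounded, and Jensen's inequality gives $\log\rho_t(x)\ge\mathbb E\log\varphi_t(x-Y_t)\ge-C(1+|x|^2)$.

So we may differentiate under the integral, and the boundary terms on large spheres vanish in the limit. The function $\langle\nabla f_t,J_t\rangle$ is integrable by Cauchy–Schwarz.

For the last claim we may assume $k(0)<\infty$, so that $\rho_0$ has a density. The pair $(X_0,X_t)$ has density $\rho_0(x)\varphi_t(y-x+tg(x))$. Compare it with the probability density $\pi(y)\varphi_t(y-x)$, whose $y$-marginal is $\pi$. Passing to the $y$-marginals gives

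$$k(t)\le\mathbb E\log\frac{\rho_0(X_0)\,\varphi_t(Z_t)}{\pi(X_t)\,\varphi_t(Z_t-tg(X_0))}=k(0)+\beta\,\mathbb E[u(X_t)-u(X_0)]+\frac{\beta t}{4}\,\mathbb E|g(X_0)|^2 .$$

The right side tends to $k(0)$ as $t\downarrow0$, by dominated convergence. ∎

## 3. Proof of Theorem 1

We may assume $\mathrm{KL}(\pi_0\|\pi)<\infty$. Fix $n$ and $t\in(0,\lambda]$, and write $X,Z,W$ for $X_t,Z_t,W_t$. Define the tamed Hessian

$$A=\frac{H(X)}{1+16\lambda\|H(X)\|}.$$

It satisfies

$$2t\|A\|\le\tfrac18,\qquad \|A\|\le\|H(X)\|,\qquad \|H(X)-A\|\le16\lambda\|H(X)\|^2 .$$

Define the remainder $R$ by

$$h(X)-g(X_0)=A\big(Z-2t\,h(X)\big)+R. \tag{8}$$

**Step 1: absorb the leading term.** Insert (8) into (7). Both $A$ and $W$ are functions of $X$, so we may condition on $X$ and use (6):

$$\begin{aligned}\beta^{-1}k'(t)&=-\|W\|_2^2-2t\,\mathbb E\langle W,AW\rangle+\mathbb E\langle W,R\rangle\\&\le-\tfrac78\|W\|_2^2+\|W\|_2\|R\|_2\\&\le-\tfrac34\|W\|_2^2+2\|R\|_2^2 .\end{aligned}$$

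By (A4), $\beta\|W\|_2^2\ge2C_{\rm LS}\,k(t)$. Therefore

$$k'(t)\le-C_0\,k(t)+2\beta\|R\|_2^2. \tag{9}$$

**Step 2: bound the remainder.** Since $X-X_0=Z-tg(X_0)$,

$$\begin{aligned}R={}&\big[h(X_0)-g(X_0)\big]+\big[h(X)-h(X_0)-H(X)(X-X_0)\big]\\&+\big(H(X)-A\big)Z+t\big[2A\,h(X)-H(X)g(X_0)\big].\end{aligned}$$

Put $V=1+|X_0|+2|X|$. By (A2), $\|H(X)\|\le K_HV^l$, and the Taylor remainder in the second bracket has norm at most $\frac L2V^{l-1}|X-X_0|^2$. Using (2), we bound the four terms in order:

$$|R|\le\lambda GV^q+LV^{l-1}\big(|Z|^2+\lambda^2G^2V^{2l+2}\big)+16\lambda K_H^2V^{2l}|Z|+3\lambda K_HGV^{2l+1}.$$

Lemma 2 gives $\|V\|_{2q}\le M$ and $\|Z\|_{2q}\le s\sqrt\lambda$. By Hölder's inequality,

$$\big\|V^i|Z|^j\big\|_2\le M^i(s\sqrt\lambda)^j\qquad\text{whenever } i,j\ge0,\ i+j\le q .$$

This covers every term above, because $q\ge3l+3$. Since $\lambda\le1\le M$, we conclude that $\|R\|_2\le D\lambda$.

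**Step 3: iterate.** Now (9) gives $k'(t)\le-C_0\big(k(t)-C_*\lambda^2\big)$. So $e^{C_0t}\big(k(t)-C_*\lambda^2\big)$ is nonincreasing on $(0,\lambda]$. Letting $t\downarrow0$ and using the last claim of Lemma 3,

$$\mathrm{KL}(\pi_{n+1}\|\pi)-C_*\lambda^2\le e^{-C_0\lambda}\big(\mathrm{KL}(\pi_n\|\pi)-C_*\lambda^2\big).$$

Induction on $n$ proves the theorem. ∎

## 4. Comparison with the statement in [1]

The proof is complete. This section compares its conclusion with the details of the original statement.

**The constant.** If $\|\theta_0\|_{2q}^2=O(1+d/\beta)$ and the constants in (A2)–(A4) are fixed, then $C_*=O\big(\beta(1+d/\beta)^q\big)$. The order stated in [1] is $C_1=O\big(\beta(1+d/\beta)^{2q+1}\big)$.

In fact $C_*\le C_1$ for all values of the parameters. Put $N=\lceil2q-2\rceil\ge q$, $K=\max\{1,L,K_H\}$, and

$$\Lambda^2=\max\big\{L_0^2\,d/\beta,\ (1+G)^4+16(1+d/\beta)^2\big\}.$$

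The definitions in [1, Appendix C] give

$$C_1\ge\frac{40\beta}{C_0}\,2^{6q}(8qK)^2\Lambda^2B,\qquad B=(1+1/a)\,\mathsf c_N\,\big(1+\mathbb E|\theta_0|^{2N}\big),$$

where their constant $\mathsf c_N$ satisfies

$$\mathsf c_N\ge(1+2/a)^{N-1}(1+c)^N+a\max\{1,\ 4Nd/(a\beta)\}^N.$$

Since $s^2\le4qd/\beta$, it follows that $B\ge\max\{1,\|\theta_0\|_{2q}^2,c/a,s^2/a\}^q$. Hence

$$M^{2q}\le16^q\max\{1,m^2\}^q\le2^{5q}B.$$

Also, using $L_0\ge4K_H$ and $q\ge6$,

$$D\le KM^q\big(G^2+4G+s^2+16K_Hs\big)\le KM^q\big(2+q+8\sqrt q\,\big)\Lambda\le8qK\Lambda M^q .$$

These two bounds give $C_*=2\beta D^2/C_0\le C_1$.

**The number of iterations.** Let $\delta>0$. By Theorem 1, $\mathrm{KL}(\pi_n\|\pi)\le\delta$ whenever

$$\lambda\le\min\Big\{\sqrt{\frac{\delta}{2C_*}},\ 1,\ \frac1{2a}\Big\},\qquad n\ge\frac1{C_0\lambda}\log\frac{2\,\mathrm{KL}(\pi_0\|\pi)}{\delta}. \tag{10}$$

For $\gamma>0$, the step size $\lambda=\min\{(\delta/(2C_1))^{1/\gamma},\lambda_{\max}\}$ satisfies the first condition, because $C_*\lambda^2\le C_1\lambda^\gamma\le\delta/2$. The second condition is then exactly the iteration count in [1, Theorem 2.4].

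As printed, that theorem also allows any smaller $\lambda$ with the same $n$. This must be read with $n$ increased as in (10). Indeed, for fixed $n$ we have $\theta_n\to\theta_0$ as $\lambda\to0$, and relative entropy is lower semicontinuous.

**The exponent 2 is optimal.** This is shown by the standard Gaussian example (see [8]). For $u(x)=a|x|^2/2$ we have $g=h$, and $\pi_n$ converges weakly to the centred Gaussian law with covariance $\frac{v}{a\beta}I$, where $v=(1-a\lambda/2)^{-1}$. Hence

$$\liminf_{n\to\infty}\mathrm{KL}(\pi_n\|\pi)\ge\frac d2\,(v-1-\log v)\sim\frac{d\,a^2\lambda^2}{16}\qquad(\lambda\to0).$$
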